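\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spe}{\operatorname{sp}}

\begin{document}

\title{An Enriques surface automorphism of minimum entropy, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem of Brandhorst and Zach on equations for the Oguiso--Yu Enriques surface and an automorphism of minimum entropy, and we correct a mismatch of coordinates in its statement. The automorphism is a product of two maps, each monomial in a suitable model, and it is defined over $\QQ(\zeta_8)$.
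\end{abstract}
\maketitle

\section{Introduction}

The topological entropy of an automorphism of a smooth complex projective surface can be read off from cohomology: by Gromov and Yomdin \cite{Gromov,Yomdin}, it equals the logarithm of the spectral radius on $H^2$. McMullen \cite{McMullen} proved that this radius, if larger than $1$, is at least Lehmer's number.

Complex Enriques surfaces do not attain that bound \cite{Oguiso}, although one Enriques surface in characteristic $2$ does \cite{MMV}. Oguiso and Yu \cite{OY} found the minimum over $\CC$. It is the Salem number $\tau_8\approx1.58234$ with minimal polynomial
\[\Sigma(x)=1-x^2-2x^3-x^4+x^6.\]
They used the Torelli theorem to produce an Enriques surface $Y_{OY}$ realising it, and asked for a projective model. Brandhorst and Zach \cite[Theorem 1.1]{BZ} gave equations for the surface and for an automorphism. Their proof uses a database of group actions on K3 surfaces, machine computations with lattices, and the computed pushforward of divisors in a N\'eron--Severi lattice of rank $18$. Here we prove their theorem by hand.

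Put $\zeta=e^{\pi i/4}$, $\theta=1+\sqrt2$ and $\alpha=\zeta^{-1}\sqrt\theta$, so that $\alpha^8+6\alpha^4+1=0$. Let $K=\QQ(\alpha)$ and
\begin{equation}\label{eq:data}
\begin{aligned}
\ell(t,u)&=1+itu+i(1+\zeta)(\zeta u-t), & b&=\sqrt2\,(1+\zeta t^2+it^4),\\
a(t)&=(1-t)(1-it)(1+\sqrt2\,t+t^2),\qquad & d&=1+\zeta t^2 .
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Let $X$ be the elliptic K3 surface
\begin{equation}\label{eq:X}
y^2=x^3+(1-t^8)x,
\end{equation}
and let $\iota$ be the map $\epsilon\colon(x,y,t)\mapsto(x,y,-t)$ followed by translation by the section $(0,0)$.
\begin{enumerate}
\item The map $\iota$ is an Enriques involution. The quotient $Y=X/\iota$ is isomorphic to $Y_{OY}$ and birational to
\[\tilde y^2=s\tilde x^4+s^7-s^3.\]
\item There is an automorphism $f$ of $X$, defined over $\QQ(\zeta)\subset K$, which commutes with $\iota$ and induces an automorphism $\tilde f$ of $Y$ of entropy $\log\tau_8$. The function $u=f^*(t)$ is determined by
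\[\frac{\ell(-t,-u)}{\ell(t,u)}=\frac{d\,y-b\,x}{a(t)\,(x-d^2)}.\]
\item There are coordinates $(x',y',t)$ on $X$, defined over $K$ and again satisfying \eqref{eq:X}, in which
\[
f^*(t)=\frac{x'+(\frac12\alpha^7+3\alpha^3-\frac12\alpha)\,y't+(\frac12\alpha^6+\frac52\alpha^2)(t^6-t^2)}
{x't^3+(\frac12\alpha^7+3\alpha^3-\frac12\alpha)\,y'-t^5+t}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:correction}
In \cite[Theorem 1.1]{BZ}, the involution of (1) and the formula of (3) are printed in the same coordinates. This cannot hold literally. If $f$ commutes with $\iota$, then $u=f^*(t)$ satisfies $\iota^*u=-u$. Since $\frac12\alpha^6+\frac52\alpha^2=i$, the formula gives $u=t$ on the zero section and $u=-it$ on the section $(0,0)$. An involution that exchanges these sections and negates $t$ therefore pulls $u$ back to $it$ on the zero section, and not to $-t$. So the change of coordinates in (3) is necessary. Proposition \ref{prop:second} describes $\iota$ in the second coordinates.
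\end{remark}

The main idea is to use $u$ as a coordinate. This turns $X$ into the surface
\begin{equation}\label{eq:W}
W\colon\quad(\theta-z^2)(1-t^2u^2)=(1-i)(\theta+z^2)(u-t)(u+it)
\end{equation}
of degree $(2,2,2)$ in $(\PP^1)^3$, on which $\iota$ changes the signs of $t,u,z$. The automorphism is
\begin{equation}\label{eq:f}
f=\rho\circ\sigma,\qquad
\sigma(t,u,z)=\Bigl(\frac1u,\frac1t,\frac\theta z\Bigr),\qquad
\rho(x,y,t)=\Bigl(\frac{-ix}{t^4},\frac{\zeta y}{t^6},\frac1t\Bigr).
\end{equation}
It preserves a line in $W$. Four values of the M\"obius transformation induced on this line reduce the entropy to a $3\times3$ determinant. To identify $Y$ with $Y_{OY}$ we prove a uniqueness statement, using Jordan blocks modulo $2$.

No result of \cite{BZ} enters the proof, but we owe the equations in (1) and (3) to that paper, which credits the equation of $Y$ to Sch\"utt. We found \eqref{eq:W} from the formula in (3). A factorisation into automorphisms of zero entropy also appears in \cite{BZ}. Following an automorphism along an additive group is modelled on the use of cuspidal cubics in \cite{McMullen}. The comparison of the two eigenlattices of an Enriques involution modulo $2$ comes from \cite{Oguiso,MOR}, and the unimodular period lattice from Allcock \cite{Allcock}. For the determination of a transcendental lattice as a cyclotomic module, compare \cite{Brandhorst}.

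\subsection{Outline}
Section \ref{sec:prelim} lists the standard facts we need. Section \ref{sec:hodge} characterises $Y_{OY}$. In Section \ref{sec:surface} we identify $W$ with $X$ and find eight sections. In Section \ref{sec:aut} we compute the entropy and complete the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
For a lattice $L$ we write $L^\vee$ for its dual and $\bar L=L/2L$. Let $L$ be unimodular and $T\subset L$ primitive and non-degenerate, with orthogonal complement $N$. Then $\bar T=\bar N^\perp$ in $\bar L$, and the orthogonal projection maps $L$ onto $T^\vee$. We denote the odd unimodular diagonal lattice of signature $(m,n)$ by $I_{m,n}$, and take root lattices to be negative definite. We use two classical results.
\begin{itemize}
\item[(L1)] (The Dickson invariant; \cite[IV.5]{Knus}, \cite[Chapter 11]{Taylor}.) If $g$ is an isometry of an even lattice $L$ of odd determinant, and $g-1$ has rank $r$ on $\bar L$, then $\det g=(-1)^r$.
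\item[(L2)] (Kneser \cite{Kneser}.) The negative definite unimodular lattices of rank $12$ are $I_{0,12}$, $E_8\oplus I_{0,4}$ and $D_{12}^+=D_{12}\cup\bigl(D_{12}+(\frac12,\dots,\frac12)\bigr)$.
\end{itemize}
A \emph{block} means a Jordan block with eigenvalue $1$. For each $k$, the number of blocks of size at least $k$ does not increase on passing to an invariant subspace or a quotient.

\subsection{K3 and Enriques surfaces}\label{ss:enriques}
Birational maps between K3 surfaces are isomorphisms. An Enriques involution is a fixed-point free involution of a K3 surface; it negates the holomorphic $2$-form $\omega$.

Let $Y'$ be an Enriques surface with K3 cover $X'$, and let $H^\pm\subset H^2(X',\ZZ)$ be the eigenlattices of the covering involution. Then $H^+=\Num(Y')(2)$, where $\Num(Y')$ is even unimodular of signature $(1,9)$, and $H^-$ contains the transcendental lattice $T(X')$. Give $H^-\otimes\QQ$ \emph{half} the intersection form. The Torelli theorem of Horikawa and Namikawa then reads as follows.

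\begin{theorem}[{\cite[Lemma 1 and Theorem 2]{Allcock}}]\label{thm:torelli}
There is a canonical odd unimodular lattice $M\subset H^-$ of signature $(2,10)$ whose even sublattice $M_0$ satisfies $M_0^\vee=H^-$. No vector of square $-1$ in $M$ is orthogonal to $\omega$. The pair $(M,\CC\omega)$ determines $Y'$ up to isomorphism.
\end{theorem}

Let $c\in\bar M$ be the characteristic element, defined by $c.v=v.v$ for all $v\in\bar M$. It is non-zero and fixed by all isometries. The preimages of $c^\perp$ and $\langle c\rangle$ in $M$ are $M_0$ and $2H^-$. For the original form, the discriminant group of $H^-$ is $\frac12M_0/H^-$, and it is isomorphic to that of $H^+$. Hence
\begin{equation}\label{eq:glue}
\Num(Y')/2\Num(Y')\cong c^\perp/\langle c\rangle ,
\end{equation}
compatibly with automorphisms of $Y'$ and their lifts.

\subsection{Elliptic fibrations}\label{ss:elliptic}
We refer to \cite{SS} for the following. The singular fibers of \eqref{eq:X} lie over the eighth roots of unity and have type III, that is, they consist of two tangent rational curves. The identity component of the smooth locus of such a fiber is $(\CC,+)$, with coordinate $x/y$. Restricting sections to a fiber is a homomorphism, and it is injective on torsion.

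The sections preserved by $\epsilon$ are those of the rational elliptic surface $y^2=x^3+(1-s^4)x$, where $s=t^2$. This surface has four fibers of type III, so by the Shioda--Tate formula these sections form a group of rank $8-4=4$.

Finally, $\omega=\mathrm dx\wedge\mathrm dt/y$. An automorphism of $X$ that negates both $t$ and $\omega$ equals $\epsilon$ followed by a translation, because translations are the only automorphisms of a genus one curve that fix its holomorphic $1$-form.

\section{A Hodge-theoretic characterisation of the surface}\label{sec:hodge}

\subsection{The surface of Oguiso and Yu}
We need only the following properties of $Y_{OY}$ from \cite[Theorem 8.1]{OY}. It has an automorphism of entropy $\log\tau_8$, the transcendental lattice of its K3 cover is $I_{2,2}(4)$, and a lift of the automorphism acts on that lattice with order $8$. Thus $Y_{OY}$ falls under case (b) of the next proposition. Our surface $Y$ will fall under case (a).

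\begin{proposition}\label{prop:unique}
Let $Y'$ be an Enriques surface with K3 cover $X'$. Let $g$ be an automorphism of $Y'$ of entropy $\log\tau_8$, a lift of which multiplies $\omega$ by a primitive eighth root of unity. Suppose that
\begin{itemize}
\item[(a)] the invariant lattice of $g$ in $\Num(Y')$ has rank at least $3$, or
\item[(b)] $T(X')\cong I_{2,2}(4)$.
\end{itemize}
Then $Y'\cong Y_{OY}$.
\end{proposition}

We keep these hypotheses throughout the section. Put $T=M\cap T(X')$ and let $N$ be its orthogonal complement in $M$.

\subsection{Reduction modulo two}

\begin{lemma}\label{lem:block}
The action of $g$ on $\Num(Y')/2\Num(Y')$ has a block of size at least $8$.
\end{lemma}

\begin{proof}
Let $R=\ker\Sigma(g)$, a primitive sublattice of rank $6$, and let $\nu=g-1$. Since $\Sigma\equiv(x-1)^6\bmod 2$ and $|R/\nu R|=|\Sigma(1)|=2$, the space $\bar R$ is a single block of size $6$. As $\det(g|R)=1$, the form on $\bar R$ is degenerate by (L1). Its radical is $g$-stable and so contains $\nu^5\bar R$.

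We work in the generalised $1$-eigenspace modulo $2$, which is non-degenerate. Its largest block has size $n\geq6$ and is the only one of that size. So $\nu^{n-1}$ has rank one. The adjoint of $\nu$ is $g^{-1}\nu$, so the kernel of $\nu^{n-1}$ is the orthogonal complement of its image. Hence $\nu^{n-1}v\neq0$ implies $(\nu^{n-1}v).v\neq0$. For $n=6$ this fails when $v$ generates $\bar R$. For $n=7$ it fails because $\nu^6v$ is invariant and the lattice is even:
\[(\nu^6v).v=(g^{-3}\nu^6v).v=(\nu^3v).(\nu^3v)=0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:TN}
The lattice $T$ has rank $4$ and satisfies $2T^\vee=T$. The lattice $N$ is odd.
\end{lemma}

\begin{proof}
The lift of $g$ has finite order on $M$, since it preserves the positive plane given by $\omega$ and its negative definite complement. Choose an odd power $\phi$ of this isometry whose order is a power of $2$ and which satisfies $\phi\omega=\zeta\omega$. Then $\phi^4=-1$ on $T$, and $\nu=\phi-1$ is nilpotent on $\bar M$. Odd powers preserve the sizes of existing blocks. So by \eqref{eq:glue} and Lemma \ref{lem:block}, both $c^\perp/\langle c\rangle$ and $\bar M$ have a block of size at least $8$. In particular $\nu^4$ has rank at least $4$ on $c^\perp/\langle c\rangle$. For $J=\nu^4\bar M$ this gives
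\begin{equation}\label{eq:J}
\dim J\leq4\quad\Longrightarrow\quad\dim J=4\ \text{ and }\ c\notin J.
\end{equation}
Since $\bar T=\bar N^\perp$ and $2H^-/2M=\langle c\rangle$, we also have
\[N\text{ is odd}\iff c\notin\bar T\iff T=T(X').\]

\emph{Case} (a). Here $\bar M$ has at least three blocks. As $\dim\bar M=12$, only one of them has size at least $4$. The primitive sublattice $\ker(\phi^4+1)$ is a free $\ZZ[\zeta]$-module, so it reduces to a sum of blocks of size $4$. Therefore it has rank $4$ and equals $T$. If $\phi$ had an eigenvalue of order at least $16$, then $M/T$ would be a $\ZZ[\zeta_{16}]$-module of rank one, and $\bar M$ would have at most two blocks. Hence $\phi^4=1$ on $N$, and $(1-\phi^4)M=2T^\vee\subset T$. Reducing modulo $2$ gives $J\subset\bar T$. By \eqref{eq:J} we get $J=\bar T$ and $c\notin\bar T$. Since $2T\subset2T^\vee$, the equality $J=\bar T$ means that $2T^\vee=T$.

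\emph{Case} (b). With the halved form, $T(X')$ is $I_{2,2}(2)$, of determinant $16$. So it suffices to show that $T=T(X')$. If $\phi^8\neq1$, then $\phi^8=-1$ on the rank $8$ lattice $N$. Then $2T^\vee=(1+\phi^8)M\subset T$, so $\det T\leq16$ and $T=T(X')$.

If $\phi^8=1$, the largest block of $\bar M$ has size $8$ and the others have size at most $4$, so \eqref{eq:J} applies. The form vanishes on $\bar T$, and $J^\perp=\ker\nu^4$ contains $J+\bar T$. Hence the form vanishes on $J+\bar T$, which thus has dimension at most $6$. It follows that $J\cap\bar T\neq0$. So $J$ contains the only non-zero invariant vector of the block $\bar T$. As $c$ is invariant and $c\notin J$, we get $c\notin\bar T$.
\end{proof}

\subsection{Uniqueness of the period}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
By Theorem \ref{thm:torelli} it suffices to show that there is only one possibility for $(M,\CC\omega)$.

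Identify $T$ with $\ZZ[\zeta]$ so that $\phi$ is multiplication by $\zeta$. Then $\CC\omega$ is the $\zeta$-eigenspace, and the form is $\frac12\Tr(\beta v\bar w)$ for some $\beta\in\QQ(\sqrt2)$. The form $\frac14\Tr(v\bar w)$ is unimodular, so $2T^\vee=T$ says that $\beta$ is a unit. We have $\beta>0$ because $\omega.\bar\omega>0$, and the conjugate of $\beta$ is negative because $T$ has signature $(2,2)$. Thus $\beta$ is an odd power of $\theta$. Rescaling the generator of $T$ by a power of $\theta$, we get $\beta=\theta$. So $(T,\CC\omega)$ is unique. As $\frac14\Tr\theta=1$, the unimodular lattice $T(\frac12)$ is odd. Fix once and for all an orthogonal basis $v_1,\dots,v_4$ of $T$ with $v_j^2=\pm2$.

Now change the form on $T\oplus N$ by declaring $v_j^2=-2$ for all $j$. Since $M\subset\frac12T\oplus N^\vee$, the products on $M$ change by integers, and the determinant stays the same. We obtain a negative definite unimodular lattice $M'$ of rank $12$ with four orthogonal roots $v_j$, and $(M',v_1,\dots,v_4)$ determines $(M,\CC\omega)$. The complement $N$ of these roots is odd and has no vector of square $-1$.

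We apply (L2). The roots of $I_{0,n}$ and of $D_{12}^+$ are the vectors $\pm e_j\pm e_k$, and two orthogonal ones have equal or disjoint supports. So the complement of a set of orthogonal roots in $I_{0,n}$ is spanned by roots and vectors of square $-1$. If $M'$ were $I_{0,12}$ or $E_8\oplus I_{0,4}$, then $N$ would therefore be even. Hence $M'=D_{12}^+$. A vector of odd square in $N$ has all its coordinates in $\frac12+\ZZ$, so it is not orthogonal to both $e_j+e_k$ and $e_j-e_k$. Thus the $v_j$ have disjoint supports. The Weyl group of $D_{12}$ carries any such ordered quadruple to $(e_1+e_2,\dots,e_7+e_8)$.
\end{proof}

\section{Construction of the Enriques surface}\label{sec:surface}

The calculations below use $\sqrt2\,\zeta=1+i$, $\ \theta+1=\sqrt2\,\theta$ and $(1+\zeta)^2=(1+i)\theta$.

\subsection{A model of degree $(2,2,2)$}
Put $p=1-t^2u^2$ and $q=(1-i)(u-t)(u+it)$, so that $W$ is given by $z^2(p+q)=\theta(p-q)$. The curves $p=0$ and $q=0$ in $\PP^1\times\PP^1$ have intersection number $8$. Hence they meet transversally in the eight points
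\[P_k=(\zeta^k,\zeta^k)\quad(k\text{ even}),\qquad P_k=(\zeta^k,\zeta^{k-2})\quad(k\text{ odd}),\qquad k\in\ZZ/8\ZZ.\]
Thus $W$ is the double cover of the blow-up of these points, branched along the disjoint curves $p\pm q=0$. These curves are smooth: the discriminant of $p+q$ with respect to $u$ is $-4(1+i)(t^2-1)(t^2+i)$, and $(t,u)\mapsto(it,iu)$ exchanges them. So $W$ is smooth, and by adjunction it is a K3 surface. It contains the lines $E_k=\{P_k\}\times\PP^1$.

The involution $\jmath(t,u,z)=(-t,-u,-z)$ of $W$ has no fixed points. Indeed, all eight monomials that are even in each variable occur in \eqref{eq:W}, so $W$ misses $\{0,\infty\}^3$. The substitution $(t,u)\mapsto(1/u,1/t)$ negates $p/q$. Hence the map $\sigma$ in \eqref{eq:f} is an involution of $W$. It commutes with $\jmath$ and preserves $E_0$.

\subsection{Eight sections}
Expanding the product, one finds
\begin{equation}\label{eq:split}
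p-\theta q=\ell(t,u)\,\ell(-t,-u).
\end{equation}
Let $\Lambda=\{\pm1,\pm i,\pm\theta,\pm i\theta\}$. For $\lambda^2=1,\theta^2,-\theta^2,-1$, the fiber $z=\lambda$ of $W$ is the curve $p=\kappa q$ with $\kappa=\theta,-\theta,-1/\theta,1/\theta$ respectively. Apply the substitution $(t,u)\mapsto(it,iu)$ and the Galois automorphism $\zeta\mapsto-\zeta$ to \eqref{eq:split}. We see that each of these four curves splits into two graphs of M\"obius transformations, exchanged by $(t,u)\mapsto(-t,-u)$. By transversality, each $P_k$ lies on exactly one of the two graphs.

For $\lambda\in\Lambda$, let $L_\lambda=L_{-\lambda}$ be the graph through $P_0$, and put
\[S_\lambda=L_\lambda\times\{\lambda\}\subset W.\]
This is a section of both genus one fibrations $t$ and $u$. It meets exactly one of $E_k$ and $E_{k+4}$ for each $k$. We have $L_1=\{\ell=0\}$, and $L_\theta$ is its image under $(t,u)\mapsto(it,iu)$. Evaluating $\ell$ at the $P_k$ shows that
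\begin{equation}\label{eq:incidence}
S_1\text{ meets }E_0,E_3,E_5,E_6,\qquad S_\theta\text{ meets }E_0,E_2,E_5,E_7.
\end{equation}
Let $F$ and $F'$ be the fiber classes of $t$ and $u$. Pulling $L_\lambda$ back to $W$ gives
\begin{equation}\label{eq:plane}
F+F'\sim S_\lambda+S_{-\lambda}+\sum_{P_k\in L_\lambda}E_k.
\end{equation}

\subsection{The Weierstrass model}
We use one transformation twice. Suppose that $A=b^2-d^4$ and
\begin{equation}\label{eq:UZ}
d^2(Z+Z^{-1})=U+2b+AU^{-1}.
\end{equation}
With $x=UZ$ this reads $(x-d^2)U^2+2bxU+x(A-d^2x)=0$. Completing the square gives $\bigl((x-d^2)U+bx\bigr)^2=d^2(x^3+Ax)$. Hence \eqref{eq:UZ} is birational to $y^2=x^3+Ax$ by
\begin{equation}\label{eq:change}
x=UZ,\qquad U=\frac{d\,y-b\,x}{x-d^2}.
\end{equation}

\begin{proposition}\label{prop:model}
Take $\ell,a,b,d$ from \eqref{eq:data}, and let
\[U=a(t)\,\frac{\ell(-t,-u)}{\ell(t,u)},\qquad Z=\frac{z+1}{z-1}.\]
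Then \eqref{eq:change} defines an isomorphism $W\cong X$ over $\QQ(\zeta)$. It takes $S_1$ to the zero section and $\jmath$ to $\iota$. Every $S_\lambda$ is preserved by $\epsilon$.
\end{proposition}

\begin{proof}
Put $\xi=\zeta t^2$ and $\eta=itu$. Then
\[b^2-d^4=2(1+\xi+\xi^2)^2-(1+\xi)^4=1-t^8=a(t)a(-t).\]
On $W$ we have $Z+Z^{-1}=2(\theta p-q)/(p-\theta q)$. Split $\ell=\ell_0+\ell_1$ and $a=a_0+a_1$ into their parts of even and odd total degree. By \eqref{eq:split}, equation \eqref{eq:UZ} is equivalent to
\[d^2(\theta p-q)=(a_0+b)\ell_0^2+(a_0-b)\ell_1^2-2a_1\ell_0\ell_1.\]
Here $\ell_0=1+\eta$ and $\ell_1=i(1+\zeta)(\eta-\xi)/(\zeta t)$, while $a_0=1+(\sqrt2-2)\xi+\xi^2$ and $a_1=\sqrt2(1-\zeta)t(1-\xi)$. So the claim is
\begin{multline*}
(1+\xi)^2\bigl(\theta(1+\eta^2)-2\eta+\sqrt2(\xi+\eta^2/\xi)\bigr)\\
=\bigl(\theta(1+\xi^2)+2\xi/\theta\bigr)(1+\eta)^2+\sqrt2(\xi+2\theta+1/\xi)(\eta-\xi)^2-4(1-\xi)(1+\eta)(\eta-\xi).
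\end{multline*}
Both sides are quadratic in $\eta$, and they agree at $\eta=\xi$, $\eta=-1$ and $\eta=0$. This proves \eqref{eq:UZ}. Since $t,U,Z$ generate the function field of $W$, we obtain $W\cong X$. The function $x=UZ$ has a pole along $S_1$, which is therefore the zero section.

The projections $(t,u)$ and $(t,z)$ of $W$ have degree two, and their deck involutions are distinct and commute. On the generic fiber of $t$ each has a rational quotient, so it has the form $Q\mapsto Q_0-Q$. Their product is thus the translation by a section of order two. This section is $(0,0)$, because $t^8-1$ is not a square. The first involution negates $z$, and the second exchanges the two components of the fiber $z=\lambda$. So translation by $(0,0)$ takes $S_\lambda$ to $\jmath(S_\lambda)$. By Section \ref{ss:elliptic}, the case $\lambda=1$ shows that $\jmath=\iota$. It follows that $\epsilon(S_\lambda)=S_\lambda$ for all $\lambda\in\Lambda$.
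\end{proof}

From now on we identify $W$ with $X$. In particular, $\iota$ is an Enriques involution.

\begin{proposition}\label{prop:quotient}
The surface $Y=X/\iota$ is birational to $\tilde y^2=s\tilde x^4+s^7-s^3$.
\end{proposition}

\begin{proof}
With $A=1-t^8$ we have $\iota(x,y,t)=(A/x,-Ay/x^2,-t)$. The functions $x_1=y/(\sqrt2\,x)$ and $y_1=\frac12(x-A/x)$ satisfy $y_1^2=x_1^4+t^8-1$ and $x=x_1^2+y_1$. So $x_1,y_1,t$ generate the function field, and $\iota$ negates all three. The invariant field is generated by $s=t^2$, $\tilde x=tx_1$ and $\tilde y=t^3y_1$, which satisfy the stated equation.
\end{proof}

\begin{proposition}\label{prop:second}
Let $\gamma=\frac12\alpha^7+3\alpha^3-\frac12\alpha$. We have $\frac12\alpha^6+\frac52\alpha^2=i$ and $K=\QQ(\zeta,\sqrt\theta)$. There are coordinates $(x',y',t)$ on $X$ over $K$ which satisfy \eqref{eq:X} and
\begin{equation}\label{eq:u}
u=\frac{x'+\gamma ty'+i(t^6-t^2)}{t^3x'+\gamma y'-t^5+t}.
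\end{equation}
In these coordinates $\iota$ is $t\mapsto-t$ followed by translation by $\bigl((1+i)t^2,\ t(1+it^4)/\gamma\bigr)$.
\end{proposition}

\begin{proof}
From $\alpha^2=-i\theta$ and the equation of $\alpha$ we get $\frac12\alpha^6+\frac52\alpha^2=-\frac12(\alpha^2+\alpha^{-2})=i$. So $K$ contains $i,\theta,\zeta$ and $\sqrt\theta$. Likewise $\gamma=-\frac12(\alpha+\alpha^{-1})$, whence $\gamma^2=1/(1+i)$. Put
\[U'=(1-t^4)\frac{u+it}{u-t},\qquad Z'=\frac{\sqrt\theta+z}{\sqrt\theta-z},\qquad b'=-(1+it^4),\qquad d'=t/\gamma.\]
Then $b'^2-d'^4=1-t^8$, and $Z'+Z'^{-1}=2p/q$ on $W$. Dividing the identity
\[2it^2p=(1-t^4)(u+it)^2-2(1+it^4)(u+it)(u-t)+(1+t^4)(u-t)^2\]
by $(u+it)(u-t)$ gives \eqref{eq:UZ} for the primed quantities. So \eqref{eq:change} defines $x',y'$ with
\[(1-t^4)\frac{u+it}{u-t}=\frac{ty'/\gamma+(1+it^4)x'}{x'-(1+i)t^2}.\]
Solving for $u$ gives \eqref{eq:u}. On the generic fiber, the poles of $U'$ are the two sections $u=t$, $z=\pm\sqrt\theta$, which $\iota$ exchanges. By the last equation these are the new zero section and the section in the statement. The description of $\iota$ now follows from Section \ref{ss:elliptic}.
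\end{proof}

\section{Construction of the automorphism}\label{sec:aut}

The map $\rho$ in \eqref{eq:f} preserves the equation \eqref{eq:X}, the zero section and the section $(0,0)$, and it commutes with $\epsilon$. So it is an automorphism of $X$ commuting with $\iota$. Hence $f=\rho\circ\sigma$ commutes with $\iota$, is defined over $\QQ(\zeta)$, and satisfies $f^*(t)=u$. Since $\rho^*\omega=\zeta\omega$ and $\sigma$ is an involution, we have
\begin{equation}\label{eq:omega}
f^*\omega=\pm\zeta\omega.
\end{equation}

\subsection{The action on sections}
The zero section meets the fiber $t=1$ in the point $z=1$ of $E_0$. At $t=1$ we have $p+q=-i(u-1)^2$, while $p-q$ has a simple zero at $u=1$. So the other component of this fiber meets $E_0$ at $z=\infty$. Therefore $z-1$ is an additive coordinate on the identity component $E_0\setminus\{\infty\}$, and it is proportional to $x/y$.

Let $G$ be the group of sections of $t$ that are preserved by $\epsilon$ and meet $E_0$. Evaluating $z-1$ at the intersection point defines a homomorphism
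\[\spe\colon G\to\CC,\qquad\spe(S_\lambda)=\lambda-1.\]

\begin{lemma}\label{lem:sections}
The automorphism $f$ maps
\[S_{-i\theta}\mapsto S_\theta\mapsto S_1\mapsto S_{-i},\qquad S_i\mapsto S_{i\theta}.\]
On the generic fiber of $t$ we have $F'+f_*F\sim S_\theta+S_1+S_{-i}+S_{i\theta}$.
\end{lemma}

\begin{proof}
The numbers $\lambda-1$ with $\lambda\in\Lambda$ span $\QQ(\zeta)$, and $G$ has rank at most $4$. So the kernel of $\spe$ is torsion, and hence trivial by Section \ref{ss:elliptic}.

The map $\rho$ preserves $G$ and multiplies $x/y$ by $-\zeta$ at $t=1$. So $\spe(\rho S)=-\zeta\spe(S)$ for $S\in G$. Also $\sigma(S_\lambda)=S_{\theta/\lambda}$, because $S_\lambda$ is the component of $z=\lambda$ that meets $E_0$. By injectivity, $f(S_\lambda)=S_\mu$ whenever
\[\mu=1+\zeta-\zeta\theta/\lambda\]
lies in $\Lambda$. The values $\lambda=-i\theta,\theta,1,i$ give $\mu=\theta,1,-i,i\theta$.

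On the generic fiber, \eqref{eq:plane} gives $F'\sim S_1+S_{-1}$, and so $f_*F=\rho_*F'\sim S_1+\rho S_{-1}$. The two divisors in the last assertion thus have degree $4$. Their sums in $G$ have images $-2+2\zeta$ and $\theta+1-i+i\theta-4$ under $\spe$, and these numbers are equal.
\end{proof}

\subsection{The entropy}

\begin{proposition}\label{prop:charpoly}
The characteristic polynomial of $g=\tilde f_*$ on $\Num(Y)$ is $(x-1)^3(x+1)\Sigma(x)$.
\end{proposition}

\begin{proof}
Let $e,e',r_k,s_\lambda\in\Num(Y)$ be the pushforwards of $F,F',E_k,S_\lambda$. Then $r_{k+4}=r_k$, and we take $0\leq k\leq3$. The pushforwards of two divisors $D,D'$ have product $D.D'+D.\iota D'$. So $e$ and $e'$ are isotropic, the $r_k$ are orthogonal to them and to each other, and
\[e.e'=4,\qquad r_k^2=s_\lambda^2=-2,\qquad e.s_\lambda=e'.s_\lambda=2,\qquad r_k.s_\lambda=1.\]
For $\mu\neq\pm\lambda$ we have $s_\lambda.s_\mu=0$, since the curves involved lie in different fibers of $z$. Relation \eqref{eq:plane} becomes
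\begin{equation}\label{eq:rel1}
s_\lambda+s_{-\lambda}=e+e'-r_0-r_1-r_2-r_3.
\end{equation}
It follows that the four classes $s_\lambda-s_{-\lambda}$ with $\lambda=1,i,\theta,i\theta$ have square $-8$. They are orthogonal to each other and to $e,e',r_0,\dots,r_3$. These ten classes therefore form a basis of $\Num(Y)\otimes\QQ$.

Since $f^*(t)=u$, the map $f$ sends each fiber of $u$ to the fiber of $t$ with the same value. Also $f(S_\theta)=S_1$. By \eqref{eq:incidence}, $f$ thus sends $E_0,E_2,E_5,E_7$ to the components meeting $S_1$ of the fibers $t=1,\zeta^2,\zeta^3,\zeta^5$. These have classes $E_0$, $F-E_2$, $E_3$, $E_5$. Hence
\begin{equation}\label{eq:rel2}
ge'=e,\qquad gr_0=r_0,\qquad gr_1=r_3,\qquad gr_3=r_1,\qquad gr_2=e-r_2.
\end{equation}
Next we claim that
\begin{equation}\label{eq:rel3}
e'+ge=s_\theta+s_1+s_{-i}+s_{i\theta}+2(r_0+r_1+r_3).
\end{equation}
By Lemma \ref{lem:sections}, the difference of the two sides is a combination of $e,r_0,\dots,r_3$. From \eqref{eq:rel2} we get $ge.r_k=0$ for $k\neq2$ and $ge.r_2=ge.g(e'-r_2)=4$. Moreover $ge.s_1=e.s_\theta=2$. So both sides have products $0,0,4,0,4$ with $r_0,r_1,r_2,r_3,s_1$, and the difference vanishes.

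On the span of $r_0,r_1,r_3$, the characteristic polynomial of $g$ is $(x-1)^2(x+1)$. Let $V$ be the quotient of $\Num(Y)\otimes\QQ$ by this span. It has dimension $7$, and we view it as a $\QQ[x]$-module with $x$ acting as $g$. Put $w=g^{-1}r_2$, so that $e'=(1+x)w$ and $e=(x+x^2)w$. By Lemma \ref{lem:sections} and \eqref{eq:rel1}, the module $V$ is generated by $s_{-i\theta}$, $s_i$ and $w$. Write $m=1+x+x^2$ and $n=1+x+x^2+x^3$. Then \eqref{eq:rel1} for $\lambda=i\theta$ and $\lambda=i$, together with \eqref{eq:rel3}, says
\[
\begin{pmatrix}1&x&m\\x^3&1&m\\xm&x&n\end{pmatrix}
\begin{pmatrix}s_{-i\theta}\\s_i\\-w\end{pmatrix}=0\quad\text{in }V.
\]
The determinant of this matrix is
\[(1-x^4)n-x(1-x^3)m-x(1-x)m^2=(1-x)(n^2-2xm^2)=(1-x)\Sigma(x).\]
It has degree $7$. So the module presented by the matrix has dimension $7$, and its surjection onto $V$ is an isomorphism. The characteristic polynomial of $g$ on $V$ is therefore $(x-1)\Sigma(x)$.
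\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:charpoly}, the entropy of $\tilde f$ is $\log\tau_8$. Since $f^*(t)=u$, parts (2) and (3) follow from Propositions \ref{prop:model} and \ref{prop:second}.

For (1), Propositions \ref{prop:model} and \ref{prop:quotient} leave only the isomorphism $Y\cong Y_{OY}$ to be shown. The generalised $1$-eigenspace of $\tilde f_*$ has dimension $3$. It is negative definite, being orthogonal to the hyperbolic plane spanned by the eigenvectors for $\tau_8^{\pm1}$. So $\tilde f_*$ is the identity on it, and the invariant lattice has rank $3$. In view of \eqref{eq:omega}, case (a) of Proposition \ref{prop:unique} gives $Y\cong Y_{OY}$.
\end{proof}

\end{document}
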